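\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\epi}{epi}

\begin{document}
\title{Surjections from cones onto Banach spaces are trivial bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a continuous additive positively homogeneous surjection from a closed cone $C$ in a Banach space onto a Banach space $X$. The Strong Open Mapping Theorem of de Jeu and Messerschmidt provides a continuous positively homogeneous right inverse of $T$. Under the same hypotheses we prove that $T$ is a trivial bundle: with $K=T^{-1}(0)$, there is a positively homogeneous homeomorphism $h:X\times K\to C$ such that $Th(x,k)=x$ and $\|h(x,k)-k\|\le(\kappa+\varepsilon)\|x\|$. Here $\kappa$ is the openness constant of $T$, and the bound is optimal. No separability or geometric assumption is made. Applications are given to ordered Banach spaces, closed convex processes and spaces of continuous functions.
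\end{abstract}

\subjclass[2020]{Primary 47A05; Secondary 46A30, 46B40, 57N17, 57N20}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space with a closed generating cone $X^+$. What are all the ways of writing $x\in X$ as a difference of positive elements, and how do they vary with $x$? In a Banach lattice they are precisely the decompositions $x=(x^++p)-(x^-+p)$ with $p\in X^+$. Moreover, $(x,p)\mapsto(x^++p,x^-+p)$ is a homeomorphism of $X\times X^+$ onto $X^+\times X^+$, with inverse $(u,v)\mapsto(u-v,u\wedge v)$. Without a lattice structure one can still choose \emph{one} decomposition continuously. This strengthening of And\^o's Theorem \cite{Ando} comes from the following result.

\begin{thm}[Strong Open Mapping Theorem {\cite[Theorems 1.3 and 3.7]{dJM}}]\label{thm:old}
Let $X$ and $Y$ be Banach spaces, let $C\subseteq Y$ be a closed cone, proper or not, and let $T:C\to X$ be continuous, additive, positively homogeneous and onto. Then
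\[
\kappa:=\sup_{\|x\|\le1}\ \inf\{\|c\|:c\in C,\ Tc=x\}
\]
is finite. For each $\varepsilon>0$, $T$ has a continuous positively homogeneous right inverse $\gamma$ with $\|\gamma(x)\|\le(\kappa+\varepsilon)\|x\|$ for all $x\in X$.
\end{thm}

Put $K:=T^{-1}(0)$. If $C=Y$, then this is the Bartle--Graves Theorem \cite{BG}, and $(x,k)\mapsto\gamma(x)+k$ is a homeomorphism of $X\times K$ onto $Y$. For cones this map is in general not surjective. For the difference map $X^+\times X^+\to X$ of an ordered Banach space, for example, its surjectivity forces $X$ to be a vector lattice. Thus the product decomposition in the Bartle--Graves Theorem does not follow from Theorem \ref{thm:old}. We show that it is nevertheless always true, and with the same constant.

\begin{thm}[Trivialization Theorem]\label{thm:intro}
Let $T:C\to X$ and $\kappa$ be as in Theorem \ref{thm:old}, and let $K=T^{-1}(0)$. For each $\varepsilon>0$ there is a positively homogeneous homeomorphism $h$ of $X\times K$ onto $C$ such that, for all $x\in X$ and $k\in K$:
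\begin{enumerate}
\item $Th(x,k)=x$;
\item $\|h(x,k)-k\|\le(\kappa+\varepsilon)\|x\|$.
\end{enumerate}
\end{thm}

The slice $k=0$ is Theorem \ref{thm:old}. The full statement partitions $C$ into the images of the continuous right inverses $h(\cdot,k)$, all of which obey one estimate. The number $\kappa$ can never be lowered. In general, $\varepsilon$ cannot be omitted, and continuity cannot be replaced by uniform continuity on bounded sets (Remark \ref{rem:sharp}).

Messerschmidt extended Theorem \ref{thm:old} to cone-valued correspondences \cite{M1}, and obtained selections that are pointwise Lipschitz on a dense set \cite{M2}. These results again concern a single selection. On the topological side, the homeomorphism type of each individual fibre of $T$ can be read off from the classification of closed convex sets by Klee \cite{Klee55}, Dobrowolski and Toru\'nczyk \cite{DT}, and Banakh and Cauty \cite{BC}. This gives neither an estimate nor continuity in $x$. The latter is a real issue over infinite-dimensional bases, where a fibration with Hilbert cube fibres need not be locally trivial \cite{TW}. For the affine maps between compacta of probability measures that are induced by open maps, Fedorchuk \cite{Fed} proved triviality under additional hypotheses.

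The proof has two cases. If $K$ is locally compact, we write the fibres as epigraphs and bring these into a normal form, adapting the coordinatewise argument of Keller \cite{Keller}. If $K$ is not locally compact, we first trivialize $T$ after multiplying by a Hilbert space, and then remove that factor. This is the plan of Toru\'nczyk's characterization of Hilbert space \cite{Tor81}; see \cite{Edw} for the compact case and \cite{TW} for fibred versions. Since our base and fibres have unrelated and arbitrary densities, we prove all the parametrized statements that we need. The main step is the construction of closed embeddings in Proposition \ref{prop:embed}, where the additivity of $T$ is used.

Section \ref{sec:prelim} fixes the notation and lists the results that we quote. Section \ref{sec:main} leads up to Theorem \ref{thm:main}, a more precise form of Theorem \ref{thm:intro}. In Section \ref{sec:appl} we answer the opening question and give some further consequences.

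\section{Preliminaries}\label{sec:prelim}

\subsection{Cones}
Complex spaces are regarded as real ones. We write $B_Y$ and $S_Y$ for the closed unit ball and the unit sphere of $Y$. A \emph{cone} is a non-empty set that is stable under sums and non-negative multiples.

Until the end of Section \ref{sec:main}, $T:C\to X$ is as in Theorem \ref{thm:old}, with $X\ne\{0\}$ to avoid a trivial case. We do not assume that $T$ extends to a bounded operator on $Y$. We fix a continuous positively homogeneous right inverse $\gamma$. By continuity at $0$, $\|\gamma\|:=\sup_{S_X}\|\gamma(x)\|$ is finite. Put
\begin{gather*}
C_x:=T^{-1}(x),\qquad K:=C_0,\qquad E:=\overline{K-K},\\
\gamma_t(x):=t\gamma(x)-(1-t)\gamma(-x),\qquad I_x:=\{\gamma_t(x):0\le t\le1\}.
\end{gather*}
Additivity gives, for all $x,x'\in X$,
\begin{equation}\label{eq:basic}
C_{x'}+\gamma(x-x')\subseteq C_x,\qquad K+\gamma(x)\subseteq C_x\subseteq K-\gamma(-x)\subseteq E+\gamma(x).
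\end{equation}

\subsection{Approximation of maps}
From now on, a \emph{map} is continuous. Finite products of metric spaces carry the sum metric. A map between two spaces that project to $P$ is \emph{over $P$} if it commutes with the projections. Subsets of $C$ are projected by $T$.

We repeatedly use the following consequence of partitions of unity. Suppose that each point of a metric space has a neighbourhood $U$ and a number $t_U$ such that a given condition on $(p,t)$ holds for all $p\in U$ and $t\ge t_U$. Then it holds at all pairs $(p,t(p))$ for some continuous function $t$. The same applies to conditions that hold locally for all small positive numbers.

A \emph{gauge} on a metric space $Z$ is a $1$-Lipschitz function $\alpha:Z\to(0,\infty)$. Every positive continuous function majorizes a gauge, and every open cover is refined by the closed balls $B(z,\alpha(z))$ of some gauge. A map $f':M\to Z$ is \emph{$\alpha$-close} to $f$ if $d(f',f)\le\alpha\circ f$. We say that $f$ is \emph{approximable} by a class of maps if, for every gauge $\alpha$, some member of the class is $\alpha$-close to $f$. This is preserved by composition on either side with a fixed map.

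Let $\varrho$ be a compatible metric on $M$. A map $f:M\to Z$ is \emph{$\varrho$-fine} if each point of $Z$ has a neighbourhood whose preimage has $\varrho$-diameter at most $1$. In that case the preimages of the balls $B(z,2\alpha(z))$ have this property for some gauge $\alpha$, and every map that is $\alpha/4$-close to $f$ is $\varrho$-fine as well.

We need the following form of Bing's shrinking criterion, cf.\ \cite{Tor81}.

\begin{lem}\label{lem:bing}
Let $q:M\to Z$ be a surjective map between complete metric spaces, and let $\mathcal G$ be a group of homeomorphisms of $M$. Suppose that, for every compatible metric $\varrho$ on $M$, $q$ is approximable by $\varrho$-fine maps in $q\mathcal G$. Then $q$ is approximable by homeomorphisms that are uniform limits of maps in $q\mathcal G$.
\end{lem}

\begin{proof}
Let $\alpha_0\le1$ be a gauge and $f_0=q$. The hypothesis passes from $q$ to each element of $q\mathcal G$. Hence we can choose $f_{i+1}\in q\mathcal G$ that is $\alpha_i/4$-close to $f_i$, and a gauge $\alpha_{i+1}\le\alpha_i/4$, such that the sets $f_{i+1}^{-1}(B(z,2\alpha_{i+1}(z)))$ have diameter at most $1/(i+1)$. Then $\alpha_{i+1}f_{i+1}\le\frac12\alpha_if_i$. So the $f_i$ converge uniformly to a map $f$ with $d(f,f_i)\le\frac12\alpha_if_i\le\alpha_if$.

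If $f(m_l)\to z$, then for each $i$ we eventually have $f_i(m_l)\in B(z,2\alpha_i(z))$, so $(m_l)$ is Cauchy. Thus $f$ is a closed embedding. As a uniform limit of surjections, it has dense image.
\end{proof}

\subsection{Results from the literature}
A closed subset of a metric space is a \emph{$Z$-set} if the identity is approximable by maps that miss it.

\begin{thm}\label{thm:quoted}
Let $H$ be an infinite-dimensional Hilbert space, of any density.
\begin{enumerate}
\item Every infinite-dimensional Fr\'echet space of the same density is homeomorphic to $H$ \cite{Tor81}.
\item $B_H$ and $S_H$ are homeomorphic to $H$ \cite{Klee53,BP}.
\item Every homeomorphism between two $Z$-sets of $H$ extends to a homeomorphism of $H$ \cite{Chapman}, \cite[Chapter 2]{Sakai2}.
\end{enumerate}
\end{thm}

Closed affine subspaces of infinite codimension are $Z$-sets in $H$, the sphere is a $Z$-set in the ball, and finite unions of $Z$-sets are $Z$-sets. Hence, for a fixed $z_0\in S_H$, there is a homeomorphism
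\begin{equation}\label{eq:ball}
B_H\to S_H\times H\times\R\quad\text{with}\quad z\mapsto(z,0,0)\ \ (z\in S_H),\quad 0\mapsto(z_0,0,1).
\end{equation}

By the Bartle--Graves Theorem, each closed subspace $G$ of a Banach space $Y'$ admits a map
\begin{equation}\label{eq:BG}
\Pi:Y'\to G\quad\text{with}\quad\Pi(y+w)=\Pi(y)+w\quad(y\in Y',\ w\in G).
\end{equation}
We also use three standard facts, for which we refer to \cite{Sakai1}. Open covers of metric spaces have $\sigma$-discrete open refinements (Stone). Maps from a closed subset of a metric space into a convex subset of a Banach space extend to the whole space (Dugundji). Each open cover of a simplicial complex with the weak topology is refined by the open vertex stars of some subdivision (Whitehead).

\section{Main results}\label{sec:main}

By homogeneity it will suffice to trivialize $T$ over $S_X$.

\subsection{Locally compact kernels}
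We begin with the normal form.

\begin{lem}\label{lem:normal}
Let $\Omega$ be a metrizable space and $V=\prod_{n\ge1}V_n$, where each $V_n$ is a Euclidean space of finite, possibly zero, dimension. Let $d_n:\Omega\times V_1\times\dots\times V_n\to[0,\infty)$ be maps. Suppose that $d_n$, as a function of $z_n$, is convex and has exactly one zero $m_n=m_n(\omega,z_1,\dots,z_{n-1})$. Put
\[
u_n:=d_n(\omega,z_1,\dots,z_n)\,\frac{z_n-m_n}{|z_n-m_n|},
\]
read as $0$ if $z_n=m_n$. Then $(\omega,z)\mapsto(\omega,u)$ is a homeomorphism of $\Omega\times V$, and of each $\Omega\times V_1\times\dots\times V_n$.
\end{lem}

\begin{proof}
The formula is triangular, so we may absorb $z_1,\dots,z_{n-1}$ into $\omega$ and consider a single coordinate. Fix $\omega_0$ and $r>0$. For some $b>0$ and all $\omega$ near $\omega_0$, the function $d(\omega,\cdot)$ is at most $b$ at $m(\omega_0)$ and at least $2b$ on the sphere of radius $r$ about that point. By convexity, $d(\omega,z)\ge b|z-m(\omega_0)|/r$ outside this sphere. Hence $m$ is continuous, and $(\omega,z)\mapsto(\omega,u)$ is continuous and proper. It is bijective, because $d$ increases strictly from $0$ to $\infty$ along each ray from $m(\omega)$.
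\end{proof}

\begin{prop}\label{prop:lc}
Suppose that $K\cap B_Y$ is compact, and let $\varepsilon>0$. Then there are a homeomorphism $h:S_X\times K\to T^{-1}(S_X)$ over $S_X$ and a map $\Delta:S_X\times K\to[0,1]$ such that $\|h(x,k)-k-\gamma_{\Delta(x,k)}(x)\|\le\varepsilon$.
\end{prop}

\begin{proof}
The subspace $L=K\cap(-K)$ has finite dimension. Let $Q$ be a bounded projection of $Y$ onto $L$, so that $C=L\oplus(C\cap\ker Q)$. If $h'$ and $\Delta$ solve the problem for $C\cap\ker Q$ and $(1-Q)\gamma$, then
\[
h(x,l+k):=l+Q\gamma_{\Delta(x,k)}(x)+h'(x,k)\qquad(l\in L,\ k\in K\cap\ker Q)
\]
solves it for $C$. So we may assume that $K$ is proper. If $K=\{0\}$, then $C_x=\{\gamma(x)\}$, so we also assume that $K\ne\{0\}$.

\emph{Step 1: coordinates.} The closed convex hull of $K\cap S_Y$ does not contain $0$. Otherwise $0$ would be an extreme point of it, contrary to Milman's theorem. So some $\phi\in E^*$ satisfies $\phi(k)\ge\|k\|$ on $K$. Take a dense sequence $(k_i)$ in $K\cap B_Y$, and put
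\[
k_*:=\frac\varepsilon2\sum_{i\ge1}2^{-i}k_i,\qquad v(x):=\gamma(x)+\gamma(-x)+k_*\in K\qquad(x\in S_X).
\]
Each non-zero element of $E^*$ that is non-negative on $K$ is positive at $v(x)$. By the Hahn--Banach Theorem, $K+\R v(x)$ is dense in $E$. By \eqref{eq:basic},
\begin{equation}\label{eq:sandwich}
K+v(x)\subseteq C_x+\gamma(-x)\subseteq K.
\end{equation}
Let $Z=\ker\phi$, $c=\sup_{S_X}\phi(v(x))$ and $D=Z\cap c\,(K\cap B_Y-K\cap B_Y)$. The set $D$ is compact, convex and symmetric. If $z\in Z$ and $z+sv(x)\in K$, then $s\ge0$ and $z\in sD$.

By compactness and separability, there are closed subspaces $Z=Z_0\supseteq Z_1\supseteq\cdots$ of finite codimension, with intersection $\{0\}$, such that
\begin{equation}\label{eq:blocks}
\|z\|\le\varepsilon/(2+2c)\qquad(z\in Z_n\cap4nD,\ n\ge1).
\end{equation}
Choose linear contractions $z\mapsto z_n$ from $Z$ into Euclidean spaces $V_n$ whose restrictions to $Z_{n-1}$ are onto and have kernel $Z_n$. This identifies $Z$ with a subspace of $V=\prod V_n$ that projects onto every $V_1\times\dots\times V_n$. On each set $sD$ the topologies of $Z$ and $V$ agree.

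\emph{Step 2: epigraphs.} The function $\psi(z)=\sum_n2^{-n}(\sqrt{1+|z_n|^2}-1)$ is non-negative, strictly convex and $1$-Lipschitz on $Z$. For $z\in Z$, put $J_x(s,z)=z+(s-\psi(z))v(x)$ and
\[
f(x,z):=\inf\{s:J_x(s,z)\in K\},\qquad g(x,z):=\inf\{s:J_x(s,z)\in C_x+\gamma(-x)\}.
\]
Put $f=g=\infty$ for $z\in V\setminus Z$. Both functions are strictly convex in $z$ where they are finite. By \eqref{eq:sandwich}, $0\le f\le g\le f+1$. Moreover, $f(x,z)\le s$ implies $z\in sD$. It follows that $\epi f=\{(x,s,z):s\ge f(x,z)\}$ and $\epi g$ are closed in $S_X\times\R\times V$, and that we have homeomorphisms
\begin{equation}\label{eq:epi}
\begin{aligned}
\epi f&\to S_X\times K,&(x,s,z)&\mapsto(x,J_x(s,z)),\\
\epi g&\to T^{-1}(S_X),&(x,s,z)&\mapsto J_x(s,z)-\gamma(-x).
\end{aligned}
\end{equation}

For $n\ge0$, let $f_n(x,z)=\inf\{f(x,z'):z'_j=z_j\text{ for }j\le n\}$, and define $g_n$ likewise. The common effective domain of $f(x,\cdot)$ and $g(x,\cdot)$ is convex and dense in $Z$, so it projects onto $V_1\times\dots\times V_n$. Hence $f_n$ and $g_n$ are finite, and $f_n\le g_n\le f_n+1$. Compactness of the sets $sD$ shows that the infima are attained, that $f_n$ and $g_n$ are jointly lower semicontinuous, and that $f_n\uparrow f$ and $g_n\uparrow g$. As functions of $(z_1,\dots,z_n)$, they are strictly convex and tend to infinity at infinity, uniformly in $x$.

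They are also jointly upper semicontinuous. Indeed, if $s>g_n(x_0,z)$, then $(s,z_1,\dots,z_n)$ is interior to a simplex with vertices in the epigraph of $g_n(x_0,\cdot)$. By \eqref{eq:basic}, these vertices can be moved continuously with $x$ within the epigraphs of $g_n(x,\cdot)$. For $x$ near $x_0$, the moved simplices contain a fixed neighbourhood of $(s,z_1,\dots,z_n)$. The same argument applies to $f_n$.

\emph{Step 3: interpolation.} For $t\in[1,\infty]$ and $j\ge1$, let $\lambda_j=\min\{1,(t-j+1)^+\}$ and
\[
e_j^t:=(1-\lambda_j)f_j+\lambda_jg_j,\qquad d_j^t:=e_j^t-\min_{z_j}e_j^t.
\]
Lemma \ref{lem:normal} applies with $\Omega=S_X\times[1,\infty]$ and gives homeomorphisms $U_x^t$ of $V$. We have $g_0+\sum_jd_j^\infty=g$. If $t=n+\lambda$ with $n\in\N$ and $0\le\lambda\le1$, then telescoping gives
\[
g_0+\sum_jd_j^t=f+\Delta^t,\qquad\Delta^t:=\lambda(g_{n+1}-f_{n+1})+g_n-\min_{z_{n+1}}e_{n+1}^t.
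\]
The two expressions for $\Delta^t$ at an integer $t$ agree, so $\Delta^t(x,z)$ is jointly continuous. Since $g_{n+1}-(1-\lambda)\le e^t_{n+1}\le g_{n+1}$, we have $0\le\Delta^t\le1$. As a function of $\lambda$, $\Delta^t$ is a difference of two non-decreasing $1$-Lipschitz functions, so it is $1$-Lipschitz in $t$.

Let $\Theta_x^t=(U_x^\infty)^{-1}U_x^t$. This homeomorphism leaves the coordinates $z_j$ with $j\le t$ unchanged. Since $|u_j|=d_j$ in Lemma \ref{lem:normal}, it satisfies
\begin{equation}\label{eq:theta}
g(x,\Theta_x^tz)=f(x,z)+\Delta^t(x,z).
\end{equation}
Put $t(s)=1+s^+/2$, and define $(x,s,z)\mapsto(x,s',z')$ by
\[
s'=s+\Delta^{t(s')}(x,z),\qquad z'=\Theta_x^{t(s')}z.
\]
The right-hand side of the first equation is a $\frac12$-contraction in $s'$. So we have defined a composition of two homeomorphisms of $S_X\times\R\times V$, the first changing only $s$ and the second only $z$. By \eqref{eq:theta}, it takes $\epi f$ onto $\epi g$. Through \eqref{eq:epi} it defines $h$. With $k=J_x(s,z)$ and $\Delta=s'-s$, we have
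\[
h(x,k)-k-\gamma_\Delta(x)=\Delta k_*+(z'-z)+(\psi(z)-\psi(z'))v(x).
\]
Let $n=\lfloor t(s')\rfloor$. Then $0\le s\le s'<2n$, so $z'-z\in Z_n\cap4nD$. By \eqref{eq:blocks}, the right-hand side has norm at most $\varepsilon$.
\end{proof}

\subsection{Stable triviality}
The next result is a parametrized convex form of Toru\'nczyk's factor theorem \cite{Tor74}. Convexity allows a short proof.

\begin{prop}\label{prop:factor}
Let $P$ be a metric space, and let $R\subseteq P\times E$ be the graph of a lower hemicontinuous correspondence with non-empty closed convex values $R_p$. Then $R\times E^\N$ is homeomorphic to $P\times E^\N$ over $P$.
\end{prop}

\begin{proof}
First we show that an open set $O\subseteq P\times E$ with non-empty convex fibres is homeomorphic to $P\times E$ over $P$. A partition of unity gives a continuous section of $O$, and after a translation we may take it to be zero. Let $\varphi$ be the minimum of $1$ and the distance to the complement of $O$. For $u\in S_E$ and $r\ge0$, send $(p,ru)\in O$ to
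\[
\Bigl(p,\ u\int_0^r\frac{ds}{\varphi(p,su)}\Bigr).
\]
This defines a map on $O$. The integral is jointly continuous and at least $r$. Since $\varphi$ is $1$-Lipschitz, it increases strictly to $\infty$ along each ray in $O$. Hence the map is a homeomorphism onto $P\times E$.

Now let $W$ be the set of all $(p,y_0,y_1,\dots)$ such that
\[
\dist(y_n,R_p)<2^{-n},\qquad\|y_n-y_{n+1}\|<2^{-n-1}\qquad(n\ge0).
\]
Let $W_n$ be the set of tuples $(p,y_0,\dots,y_n)$ that satisfy those conditions which involve only their entries, and let $W_{-1}=P$. By lower hemicontinuity, $W_{n+1}$ is open in $W_n\times E$. Its fibres are convex and non-empty: if $a\in R_p$ and $\|y_n-a\|<2^{-n}$, then we can take $y_{n+1}=(y_n+a)/2$. By the first paragraph, $W_{n+1}$ is homeomorphic to $W_n\times E$ over $W_n$. So the inverse limit $W$ is homeomorphic to $P\times E^\N$ over $P$.

On the other hand, let $U$ be the open unit ball of $E$, which is homeomorphic to $E$. The formula $y_n=a+\sum_{m\ge n}2^{-m-1}z_m$ defines a homeomorphism of $R\times U^\N$ onto $W$ over $P$. Its inverse is given by $a=\lim y_n$ and $z_n=2^{n+1}(y_n-y_{n+1})$.
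\end{proof}

\subsection{Closed embeddings}
In this subsection and the next we assume that $K\cap B_Y$ is not compact. Let $\tau$ be the density of $E$, and let $H$ be the infinite-dimensional Hilbert space of density $\tau$. Let $P\subseteq X$ be closed and non-empty, and put
\[
A:=T^{-1}(P),\qquad M:=A\times B_H,\qquad N:=A\times S_H.
\]
These are complete metric spaces over $P$. We write $\pi$ for the projection $A\times H\to A$ and for its restrictions, and we put $x(n)=T\pi(n)$. By \eqref{eq:basic}, $c\mapsto(Tc,c-\gamma(Tc))$ identifies $A$ with a graph as in Proposition \ref{prop:factor}. So, by Theorem \ref{thm:quoted},
\begin{equation}\label{eq:N}
N\text{ is homeomorphic to }P\times H\text{ over }P.
\end{equation}

We shall approximate $\pi:N\to A$ by closed embeddings, by adding small elements of $K$ from which $n$ can be recovered. Translating by sums of tent functions, and detecting the translation in $c_0$, is a device also found in \cite{BC}. Write $\omega_i(t)=(1-|t-i|)^+$ for $i\in\N$ and $t\ge1$.

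\begin{lem}\label{lem:c0}
There are a sequence $(k_i)$ in $K\cap B_Y$ and a map $\Phi=(\Phi_i):Y\to c_0$ such that $\Phi(y+\sum_it_ik_i)=\Phi(y)+(t_i)$ for all $y\in Y$ and $(t_i)\in\ell^1$.
\end{lem}

\begin{proof}
Take a uniformly separated sequence in $K\cap B_Y$ that is bounded away from $0$. By the Kadec--Pe\l czy\'nski criterion \cite[Theorem 1.5.6]{AK} and the Eberlein--\v Smulian Theorem, it has a subsequence that is basic or converges weakly to some $k$. In the second case, its image in $Y/\R k$ is weakly null and has no norm null subsequence, so that image has a basic subsequence. In both cases we obtain a sequence $(k_i)$ with uniformly bounded biorthogonal functionals. These define a bounded operator from the closed linear span $E_0$ of the $k_i$ into $c_0$. Compose it with a map $\Pi:Y\to E_0$ as in \eqref{eq:BG}.
\end{proof}

We keep this separable space $E_0$, and write $\dot y$ for the class of $y$ in $Y/E_0$. Given a map $g:N\to A$ and a set $\mathcal E$ of maps $N\to\R$, call a sequence $(n_l)$ \emph{$(g,\mathcal E)$-convergent} if $x(n_l)$, $\dot g(n_l)$ and all $e(n_l)$ with $e\in\mathcal E$ converge.

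Call an infinite cardinal $\sigma$ \emph{admissible} if there are $b\in(0,1]$ and $(w_\xi)_{\xi<\sigma}$ in $K\cap B_Y$ such that $\dist(\dot w_\xi,G_\xi)\ge b$ for all $\xi<\sigma$. Here $G_\xi$ is the closed linear span of $\{\dot w_{\xi'}:\xi'<\xi\}$. For $\xi\le\xi_1<\dots<\xi_p<\sigma$ we then have
\begin{equation}\label{eq:triang}
\dist\Bigl(\sum_{i=1}^pa_i\dot w_{\xi_i},\,G_\xi\Bigr)\ge(b/2)^p\sum_{i=1}^p|a_i|.
\end{equation}
Indeed, if $d$ is the left-hand side, then $b|a_i|\le d+\sum_{j>i}|a_j|$, and downward induction on $i$ gives \eqref{eq:triang}.

The next lemma is needed only if $\tau$ is uncountable.

\begin{lem}\label{lem:label}
Let $g:N\to A$ be a map over $P$, and let $\epsilon:N\to(0,1]$ be a map. Let $F\subseteq N$ be closed, and let $\zeta:F\to\sigma$ be locally constant, where $\sigma$ is admissible. Then there are a map $g':N\to A$ over $P$ with $\|g'-g\|\le5\epsilon$, a map $\delta:N\to(0,1]$, and a finite set $\mathcal E$ with the following property. Whenever $\|g''-g'\|\le\delta$, the function $\zeta$ is eventually constant on every $(g'',\mathcal E)$-convergent sequence in $F$.
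\end{lem}

\begin{proof}
All partitions of unity below are locally finite. Choose one, $(\mu_i)$, on $P\times(0,1]$, and points $x_i\in P$, such that $\|\gamma\|\,\|x-x_i\|\le s$ when $\mu_i(x,s)>0$. Choose another, $(\nu_j)$, on $N$, and points $c_j\in A$, such that $\|g(n)-c_j\|\le\epsilon(n)$ and $\|\gamma\|\,\|x(n)-Tc_j\|\le\epsilon(n)$ when $\nu_j(n)>0$. Put
\begin{align*}
y(n)&:=\sum_{i,j}\mu_i(x(n),\epsilon(n))\,\nu_j(n)\,\bigl(c_j+\gamma(x_i-Tc_j)\bigr),\\
\Gamma(n)&:=\sum_i\mu_i(x(n),\epsilon(n))\,\gamma(x(n)-x_i).
\end{align*}
Then $y+\Gamma:N\to A$ is over $P$, and $\|y+\Gamma-g\|\le4\epsilon$. The purpose of this splitting is that $y$ factors through a simplicial complex, while $\Gamma$ is a continuous function of $(x(n),\epsilon(n))$ alone.

Choose a map $t:N\to[1,\infty)$ that majorizes both $1/\epsilon$ and the number of non-zero coefficients $\mu_i\nu_j$. Let $b$ and $(w_\xi)$ witness that $\sigma$ is admissible. Take $\Pi:Y/E_0\to G_\sigma$ as in \eqref{eq:BG}, and define the decreasing function
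\[
\eta(s):=\frac{(b/2)^{10(s+1)}}{5(s+1)}\qquad(s\ge1).
\]

Fix $m\in\N$. On $\{t\le m+1\}$, the coefficients $\mu_i\nu_j$ define a map into a simplicial complex of dimension at most $m$, locally into a finite subcomplex. There $y$ is the composition of this map with a map into $Y$ that is affine on simplices. The open sets
\[
\{v\in Y:\dist(\Pi\dot v,G_\xi)<\eta(m+1)\}\qquad(\xi<\sigma)
\]
cover $Y$. Subdivide the complex so that each open vertex star is mapped into one of them. Pull back the new barycentric coordinates, multiply them by $\omega_m\circ t$, and extend them by zero. Doing this for all $m$, we obtain a partition of unity $(\lambda_W)$ on $N$ and ordinals $\xi_W<\sigma$. At most $2t(n)+3\le5t(n)$ of the numbers $\lambda_W(n)$ are non-zero, and
\begin{equation}\label{eq:noise}
\dist(\Pi\dot y(n),G_{\xi_W})\le\eta(t(n))\quad\text{if }\lambda_W(n)>0.
\end{equation}

Split $\sigma$ into $\sigma$ pairwise disjoint cofinal sets. For $\zeta<\sigma$, let $\xi(W,\zeta)$ be the least element of the $\zeta$-th set that is at least $\xi_W$. Define
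\[
w(n):=\sum_W\lambda_W(n)\,w_{\xi(W,\zeta(n))}\qquad(n\in F),
\]
and extend $w$ to a map $N\to K\cap B_Y$. Put $g':=y+\Gamma+w/t$. This is a map into $A$ over $P$, and $\|g'-g\|\le5\epsilon$. On $F$ we have
\[
u':=\Pi(\dot g'-\dot\Gamma)=\Pi\dot y+\dot w/t.
\]

Let $n,n'\in F$ with $\zeta(n)\ne\zeta(n')$ and $t(n)\le t(n')\le t(n)+1$. The two sets of ordinals that occur in $w(n)$ and $w(n')$ are disjoint. Let $\xi$ be the larger of their minima. By \eqref{eq:noise}, both $\Pi\dot y(n)$ and $\Pi\dot y(n')$ are within $\eta(t(n))$ of $G_\xi$. Modulo $G_\xi$, the vector $\dot w(n)/t(n)-\dot w(n')/t(n')$ is a combination of at most $10(t(n)+1)$ vectors $\dot w_{\xi'}$ with $\xi'\ge\xi$. The absolute values of its coefficients sum to at least $1/(t(n)+1)$. So \eqref{eq:triang} gives
\[
\|u'(n)-u'(n')\|\ge5\eta(t(n))-2\eta(t(n)).
\]

Choose $\delta$ so small that $\|g''-g'\|\le\delta$ implies $\|u''-u'\|\le\eta\circ t$, where $u''=\Pi(\dot g''-\dot\Gamma)$. Then $\|u''(n)-u''(n')\|\ge\eta(t(n))$ for $n,n'$ as above. Let $\mathcal E=\{1/\epsilon,t\}$. Along a $(g'',\mathcal E)$-convergent sequence, $t$ and $\Gamma$ converge, and hence so does $u''$. If the sequence lies in $F$, then $\zeta$ must therefore be eventually constant on it.
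\end{proof}

\begin{lem}\label{lem:countable}
For each map $\epsilon:N\to(0,1]$, there are a map $g_0:N\to A$ over $P$ with $\|g_0-\pi\|\le\epsilon$, and a countable set $\mathcal E$, such that every $(g_0,\mathcal E)$-convergent sequence converges in $N$.
\end{lem}

\begin{proof}
If $\tau=\aleph_0$, then $N$ is homeomorphic to $P\times\R^\N$ over $P$. Take $g_0=\pi$, and let $\mathcal E$ consist of the real coordinates.

Let $\tau>\aleph_0$. For $b=1/r$ with $r\in\N$, choose vectors $w_\xi\in K\cap B_Y$ with $\dist(\dot w_\xi,G_\xi)\ge b$ by transfinite recursion for as long as this is possible. Let $\sigma_r$ be the cardinality of this family. Together, these families span a dense subspace of $E/E_0$, which has density $\tau$. So $\tau\le\sum_r\sigma_r$, and each infinite $\sigma_r$ is admissible.

For each $j\in\N$, cover $H$ by countably many disjoint families $\mathcal U_{j,i}$ ($i\in\N$) of open sets of diameter at most $1/j$. Each family has at most $\tau$ members. After splitting it into countably many parts, we may assume that it is indexed by a subset of an admissible cardinal. Take a locally finite partition of unity $(\chi_{j,i})_i$ with closed supports $F_{j,i}\subseteq\bigcup\mathcal U_{j,i}$. Let $\zeta_{j,i}$ assign to each point of $F_{j,i}$ the index of the member of $\mathcal U_{j,i}$ that contains it. Pull all these objects back to $N$ by \eqref{eq:N}.

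Enumerate the pairs $(F_{j,i},\zeta_{j,i})$. Starting from $\pi$, apply Lemma \ref{lem:label} to them in turn, each time to the map just obtained. At step $r$, use the tolerance $\frac152^{-r}\min\{\epsilon,\delta_1,\dots,\delta_{r-1}\}$, and call the resulting data $\delta_r$ and $\mathcal E_r$. The maps converge uniformly to a map $g_0:N\to A$ over $P$. It is within $\epsilon$ of $\pi$, and within $\delta_r$ of the $r$-th map. Let $\mathcal E$ consist of the members of all $\mathcal E_r$, the functions $\chi_{j,i}$, and the functions $\sum_ii\chi_{j,i}$.

Let $(n_l)$ be $(g_0,\mathcal E)$-convergent, and fix $j$. Since $\sum_ii\chi_{j,i}(n_l)$ is bounded, some $\chi_{j,i}(n_l)$ has a positive limit. So eventually $n_l\in F_{j,i}$, and $\zeta_{j,i}(n_l)$ is eventually constant. As $j$ is arbitrary, the $H$-coordinates of the $n_l$ form a Cauchy sequence. Their $P$-coordinates converge by assumption.
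\end{proof}

Call a closed set $\Sigma\subseteq A$ \emph{thin} if the identity of $A$ is approximable by maps $u:A\to A$ over $P$ with $\overline{u(A)}\cap\Sigma=\emptyset$. This is the fibred form of a strong $Z$-set.

\begin{prop}\label{prop:embed}
The map $\pi:N\to A$ is approximable by closed embeddings over $P$ with thin image.
\end{prop}

\begin{proof}
Let $\alpha\le1$ be a gauge on $A$. Put $\epsilon=\frac14\alpha\pi$, and take $g_0$ and $\mathcal E$ from Lemma \ref{lem:countable}. List $\mathcal E$ as $(e_r)_{r\ge1}$, repeating each member infinitely often, and put $\bar e_r=\frac12(1+\tanh e_r)$. Relabel the vectors of Lemma \ref{lem:c0} as $k_{r,i}$ and $k'_{r,i}$ ($r\ge0$, $i\ge1$), and the coordinates of $\Phi$ accordingly. Since $\Phi g_0$ is a map into $c_0$, there are maps $t_r:N\to[1,\infty)$ with $t_r\ge|e_r|$ such that
\[
|\Phi_{r,i}g_0(n)|\le4^{-r},\qquad|\Phi'_{r,i}g_0(n)|\le4^{-r}\qquad(i\ge t_r(n)-1).
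\]
Define
\[
g:=g_0+\sum_{r\ge1}2^{-r-1}\epsilon\sum_i\omega_i(t_r)\,(k_{r,i}+\bar e_rk'_{r,i}).
\]
This is a map $N\to A$ over $P$. It is $\alpha/2$-close to $\pi$, and $\dot g=\dot g_0$. Wherever $i\ge t_r-1$, we have
\begin{equation}\label{eq:read}
|\Phi_{r,i}g-2^{-r-1}\epsilon\,\omega_i(t_r)|\le4^{-r},\qquad|\Phi'_{r,i}g-\bar e_r\Phi_{r,i}g|\le2\cdot4^{-r}.
\end{equation}

\emph{Claim.} Suppose that $g(n_l)=a_l+v_l$, where $a_l\to a$ in $A$, each $v_l$ is a linear combination of the $k_{0,i}$, and $\|v_l\|\le\alpha(a_l)/2$. Then $(n_l)$ converges.

Clearly $x(n_l)=Ta_l$ and $\dot g_0(n_l)=\dot a_l$ converge. Also $6\epsilon(n_l)\ge\alpha(g(n_l))\ge\alpha(a_l)/2$, so $\epsilon(n_l)\ge c$ for some $c>0$. Fix $r\ge1$ with $4^{-r}\le c2^{-r-3}$, and choose integers $i_l$ with $|i_l-t_r(n_l)|\le\frac12$. By \eqref{eq:read},
\[
\Phi_{r,i_l}(a_l)=\Phi_{r,i_l}g(n_l)\ge c2^{-r-3}.
\]
Since $\Phi(a_l)$ converges in $c_0$, the sequence $(i_l)$ is bounded, and hence so is $e_r(n_l)$. Let $i=\limsup i_l$. Then $\Phi_{r,i}(a)\ge c2^{-r-3}$, and $i\ge t_r(n_l)-1$ for all large $l$. By \eqref{eq:read}, every cluster value of $\bar e_r(n_l)$ is within $2^{4-r}/c$ of $\Phi'_{r,i}(a)/\Phi_{r,i}(a)$. Each $e\in\mathcal E$ equals $e_r$ for arbitrarily large $r$, so $e(n_l)$ converges. The Claim now follows from Lemma \ref{lem:countable}.

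Taking $v_l=0$, we see that $g$ is a closed embedding. To prove that $\Sigma=g(N)$ is thin, let $\beta\le\alpha/2$ be a gauge, and put $v(a,t)=\beta(a)\sum_i\omega_i(t)k_{0,i}$. There are no sequences $a_l\to a$ and $t_l\to\infty$ with $a_l+v(a_l,t_l)\in\Sigma$. Indeed, the Claim would make $v(a_l,t_l)$ convergent, and applying $\Phi$ shows that it is not. Hence there is a map $t:A\to[1,\infty)$ such that, for all $a\in A$,
\[
u(a):=a+v(a,t(a))\notin\Sigma,\qquad|\Phi_{0,i}(a)|\le\beta(a)/4\quad(i\ge t(a)-1).
\]
The map $u$ is over $P$ and $\beta$-close to the identity.

It remains to see that $u(A)$ is closed. Suppose that $u(a_l)$ converges. Then $\beta(a_l)\ge\frac12\beta(u(a_l))$ is bounded away from $0$. We have $\Phi_{0,i}u(a_l)\ge\beta(a_l)/4$ if $|i-t(a_l)|\le\frac12$, so $t(a_l)$ is bounded. Along a subsequence, $v(a_l,t(a_l))$ converges, and then so does $a_l$. Thus the limit lies in $u(A)$.
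\end{proof}

\subsection{Removing the Hilbert space factor}
We now carry out Toru\'nczyk's shrinking argument over $P$. For $n=(a,z)\in N$ and $t\in[0,1]$, write $[n,t]=(a,tz)\in M$. Let $\mathcal G$ be the group of homeomorphisms of $M$ over $P$, and let $\mathcal G_0$ be the subgroup that fixes each point of $A\times\{0\}$. The first lemma is a controlled form of Klee's extension trick \cite{Klee55}.

\begin{lem}\label{lem:push}
Let $\alpha$ be a gauge on $A$, and let $g:N\to A$ be a map over $P$ that is $\alpha/10$-close to $\pi$. Then there is $\theta\in\mathcal G_0$ with $\pi\theta=g$ on $N$ and with the following property. If $\theta m\ne m$, then there is $n\in N$ with $g(n)\ne\pi n$ such that $\pi m$ and $\pi\theta m$ are within $\alpha(\pi n)/5$ of $\pi n$. In particular, $\pi\theta$ and $\pi\theta^{-1}$ are $\alpha/2$-close to $\pi$.
\end{lem}

\begin{proof}
For $p\ne p'$ in $H$, put
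\[
S_{p,p'}(y):=y+\Bigl(1-\frac{\|y-p\|}{2\|p'-p\|}\Bigr)^+(p'-p),
\]
and let $S_{p,p}$ be the identity. These are $\frac12$-Lipschitz perturbations of the identity. So they are homeomorphisms of $H$, and they and their inverses are jointly continuous in $(p,p',y)$. Note that $S_{p,p'}(p)=p'$.

Identify $N$ with $P\times H$ by \eqref{eq:N}. For $n=(a,z)=(x,y)$, the path $t\mapsto((1-t)a+tg(n),z)$ becomes a path $t\mapsto(x,\ell(n,t))$ with $\ell(n,0)=y$. The points $\ell(n,t)$ lie in
\[
O_n:=\{y'\in H:\|\pi(x,y')-\pi n\|<\alpha(\pi n)/5\},
\]
and the set $\{(n,y'):y'\in O_n\}$ is open. By compactness of $[0,1]$, there is a map $\delta:N\to(0,1]$ such that $S_{\ell(n,t),\ell(n,t')}$ is the identity outside $O_n$ whenever $|t-t'|\le\delta(n)$. For $r\in[0,1]$, put $t_i=\min\{i\delta(n),r\}$ and
\[
\Psi_{n,r}:=\cdots\circ S_{\ell(n,t_1),\ell(n,t_2)}\circ S_{\ell(n,t_0),\ell(n,t_1)}.
\]
Locally in $n$ this is a finite composition, so $\Psi_{n,r}$ and its inverse are jointly continuous. It sends $y$ to $\ell(n,r)$ and is the identity outside $O_n$. It is the identity everywhere if $r=0$ or $g(n)=\pi n$.

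By \eqref{eq:ball} we may identify $M$ with $N\times H\times\R=P\times H\times H\times\R$, without changing $\pi$. Then $N$ becomes $N\times\{(0,0)\}$, and the last coordinate equals $1$ on $A\times\{0\}$. Define
\[
\theta(x,y,w,s):=(x,\,y',\,y+w-y',\,s),\qquad y':=\Psi_{(x,y+w),(1-|s|)^+}(y).
\]
Since $\theta$ preserves $x$, $y+w$ and $s$, it is a homeomorphism, and it has the required properties. The last assertion holds because $\alpha\ge\frac45\alpha(\pi n)$ at both $\pi m$ and $\pi\theta m$.
\end{proof}

\begin{lem}\label{lem:reduced}
Let $\Sigma\subseteq A$ be thin and non-empty. Put $r=\dist(\cdot,\Sigma)$ and $M'=\{(a,z)\in A\times H:\|z\|\le r(a)\}$. Then $q:M\to M'$, $q(a,z)=(a,r(a)z)$, is approximable by homeomorphisms over $P$ that are the identity on $A\times\{0\}$.
\end{lem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:bing} for $\mathcal G_0$. Let $\varrho$ be a compatible metric on $M$, and let $\beta$ be a gauge on $M'$. Choose a gauge $\alpha\le\frac12$ on $A$ such that $7\alpha(a)\le\beta(a,0)$, and such that each ball $B((a,0),5\alpha(a))$ in $M$ has $\varrho$-diameter at most $1$.

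Take $u$ as in the definition of a thin set, $\alpha/10$-close to the identity. Let $\chi:A\to[0,1]$ be a map that is $1$ on $\{r\le\alpha/2\}$ and $0$ on $\{r\ge\alpha\}$. Put $u'(a)=a+\chi(a)(u(a)-a)$. Then $\overline{u'(A)}$ misses $\Sigma$. Indeed, if $u'(a_l)$ tended to a point of $\Sigma$, then $\alpha(a_l)$ would be bounded away from $0$ and $r(a_l)\le\alpha(a_l)/10+o(1)$. So $u'(a_l)=u(a_l)$ eventually, which is impossible.

Let $W$ be a closed neighbourhood of $\Sigma$ that misses $u'(A)$; necessarily $r<\alpha$ on $W$. Apply Lemma \ref{lem:push} to $u'\pi$. The resulting $\theta$ moves only points over $\{r\le\frac32\alpha\}$. The closed set $F=\theta^{-1}(W\times B_H)$ misses $N$ and also lies over $\{r\le\frac32\alpha\}$. So there is a map $t_0:N\to(0,1)$ such that $t_0\ge\alpha\pi$, with equality over $\{r\ge2\alpha\}$, and such that $[n,t]\in F$ implies $t\le t_0(n)$.

Define $\rho\in\mathcal G_0$ on each radius $t\mapsto[n,t]$ as follows. It fixes $[0,\alpha(\pi n)/2]$ and $1$, sends $t_0(n)$ to $\alpha(\pi n)$, and is affine on the two remaining intervals. Put $f=q\theta\rho^{-1}$.

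Let $m=(a,z)$ and $a'=\pi f(m)$. If $r(a)\ge2\alpha(a)$, then $f(m)=q(m)$. Otherwise
\[
d(f(m),q(m))\le\|a'-a\|+r(a')+r(a)\le5\alpha(a)\le\beta(a,0)-r(a)\le\beta(q(m)).
\]
Thus $f$ is $\beta$-close to $q$.

Finally, $f$ is $\varrho$-fine. It is a homeomorphism over the complement of $\Sigma\times\{0\}$, so we need only consider a point $(a_0,0)$ with $a_0\in\Sigma$. Suppose that $a'\in W$ and $\|a'-a_0\|\le\alpha(a_0)$. Then $\|a-a'\|\le\alpha(a')/2\le\alpha(a_0)$. Also $m\in\rho(F)$, so $\|z\|\le\alpha(a)\le3\alpha(a_0)$. Hence $m\in B((a_0,0),5\alpha(a_0))$.
\end{proof}

\begin{prop}\label{prop:stable}
The projection $\pi:M\to A$ is approximable by homeomorphisms over $P$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:bing} for $\mathcal G$. Let $\varrho$ be a compatible metric on $M$. Let $\alpha\le\frac12$ be any gauge on $A$ so small that each ball $B((a,0),11\alpha(a))$ in $M$ has $\varrho$-diameter at most $1$. It suffices to find a $\varrho$-fine map that is $\alpha/2$-close to $\pi$ and approximable by maps in $\pi\mathcal G$.

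\emph{Step 1.} Proposition \ref{prop:embed} and Lemma \ref{lem:push} give a closed embedding $g:N\to A$ with thin image $\Sigma$, and $\theta\in\mathcal G$, such that $\pi\theta=g$ on $N$ and $\pi\theta$ is $\alpha/5$-close to $\pi$. Then $\theta(N)$ is the graph of a map $\Sigma\to B_H$. Identify $(B_H,0)$ with $(H,0)$, extend this map to $A$, and subtract it from the second coordinate. In this way we arrange that $\theta(n)=(g(n),0)$ on $N$, without changing $\pi\theta$.

Take a homeomorphism $q':M\to M'$ from Lemma \ref{lem:reduced}, so close to $q$ that $f:=\pi q'\theta$ is $\alpha/2$-close to $\pi$. Then $f=g$ on $N$, and the definition of $M'$ shows that
\begin{equation}\label{eq:star}
\text{if }n\in N\text{ and }f(m_l)\to g(n),\text{ then }m_l\to n.
\end{equation}
As $q''$ runs through the homeomorphisms of Lemma \ref{lem:reduced}, the maps $q(q'')^{-1}$ approximate the identity of $M'$. Since $\pi q=\pi$, the maps $\pi(q'')^{-1}q'\theta\in\pi\mathcal G$ approximate $f$. It therefore remains to find $\rho\in\mathcal G$ with $\pi\rho=\pi$ such that $f\rho^{-1}$ is $\varrho$-fine.

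\emph{Step 2.} Put $t_0=\alpha\pi$ on $N$. Choose a positive map $\delta\le t_0$ such that $\varrho([n,t],[n,t'])\le\frac12$ whenever $|t-t'|\le2\delta(n)$. Define
\[
\Xi(n,s):=\bigl[n,\,1-(1-t_0(n))e^{-\delta(n)s}\bigr]\qquad(n\in N,\ 0\le s\le\infty).
\]
Call $O\subseteq N$ \emph{small} if $\varrho(\Xi(n,s),\Xi(n',s))\le\frac12$ for all $n,n'\in O$ and all $s$. By compactness of $[0,\infty]$, each point of $N$ has a small neighbourhood. Let $\mathcal W$ be the family of open subsets of $A$ whose preimage under $f$ lies in $\{[n,t]:n\in O,\ t>t_0(n)\}$ for some small $O$. By \eqref{eq:star}, $W_0=\bigcup\mathcal W$ contains $\Sigma$.

Using $f(N)=\Sigma$ and \eqref{eq:star} alternately, choose maps $t_i:N\to(0,1)$ and open neighbourhoods $W_i$ of $\Sigma$ for $i\ge1$ as follows. With $U_i=\{[n,t]:t>t_i(n)\}$, we require
\[
t_i\ge\tfrac12(1+t_{i-1}),\qquad\overline{f(U_i)}\subseteq W_{i-1},\qquad f^{-1}(W_i)\subseteq U_i,
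\]
and that $W_i$ lies within distance $1/i$ of $\Sigma$.

Let $L(n,\cdot):[t_0(n),1]\to[0,\infty]$ take $t_i(n)$ to $i$ and $1$ to $\infty$, and let it be affine between consecutive points $t_i(n)$. Put $\rho[n,t]=\Xi(n,L(n,t))$ for $t\ge t_0(n)$, and let $\rho$ be the identity elsewhere. Then $\rho\in\mathcal G$ and $\pi\rho=\pi$.

\emph{Step 3.} Given $a\in A$, we find a neighbourhood $W$ of $a$ such that $\rho(f^{-1}(W))$ has $\varrho$-diameter at most $1$. There are three cases.

Suppose that $a\notin\overline{f(U_1)}$. Take $W=B(a,\alpha(a))\setminus\overline{f(U_1)}$. If $f(m)\in W$, then $\alpha(\pi m)\le2\alpha(f(m))\le4\alpha(a)$, so $\|\pi m-a\|\le3\alpha(a)$. Since $m\notin U_1$, the $H$-coordinate of $\rho(m)$ has norm at most $2\alpha(\pi m)\le8\alpha(a)$. Thus $\rho(m)\in B((a,0),11\alpha(a))$.

Suppose that $a\in\overline{f(U_{i+1})}\setminus\overline{f(U_{i+2})}$ for some $i\ge0$. Then $a\in W_i\cap W'$ for some $W'\in\mathcal W$. Take $W=(W_i\cap W')\setminus\overline{f(U_{i+2})}$. For all points $[n,t]$ of $f^{-1}(W)$, the point $n$ lies in one small set and $i<L(n,t)\le i+2$. The choice of $\delta$ gives the required bound.

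In the remaining case $a$ lies in every $W_i$, so $a\in\Sigma$. Then \eqref{eq:star} and the continuity of $\rho$ provide $W$.
\end{proof}

\subsection{The Trivialization Theorem}
We return to an arbitrary kernel $K$. Recall that $I_x$ is the segment from $-\gamma(-x)$ to $\gamma(x)$.

\begin{thm}[Trivialization Theorem, General Version]\label{thm:main}
Let $T:C\to X$ be as in Theorem \ref{thm:old}, let $\gamma$ be any continuous positively homogeneous right inverse of $T$, and let $\varepsilon>0$. Then there is a positively homogeneous homeomorphism $h:X\times K\to C$ such that, for all $x\in X$ and $k\in K$:
\begin{enumerate}
\item $Th(x,k)=x$;
\item $\dist(h(x,k)-k,\,I_x)\le\varepsilon\|x\|$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct $h$ over $S_X$. If $K\cap B_Y$ is compact, this is Proposition \ref{prop:lc}. Otherwise put $A=T^{-1}(S_X)$ and
\[
R:=\{(k,c)\in K\times A:\dist(c-k,I_{Tc})\le\varepsilon/3\}.
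\]
We regard $R$ as a graph in two ways: over $S_X\times K$, with base point $(Tc,k)$ and value $c-\gamma(Tc)\in E$, and over $A$, with base point $c$ and value $k\in E$. In both cases the fibres are closed and convex. Each fibre contains a point at which the distance in the definition of $R$ vanishes. With $x=Tc$, it is given by $c=k+\gamma(x)$ in the first case and by $k=c+\gamma(-x)$ in the second.

By convexity, the points $(k_0,c_0)$ at which the inequality is strict are dense in each fibre. A local continuous section passes through each such point: use $(x,k)\mapsto c_0+\gamma(x-Tc_0)$ in the first case, and the constant $k_0$ in the second. So both correspondences are lower hemicontinuous.

We now have a chain of homeomorphisms over $S_X$:
\[
S_X\times K\longrightarrow S_X\times K\times B_H\longrightarrow R\times B_H\longrightarrow A\times B_H\longrightarrow A.
\]
The two middle ones come from Proposition \ref{prop:factor} and Theorem \ref{thm:quoted}; they preserve $k$ and $c$, respectively. The two outer ones come from Proposition \ref{prop:stable}, with $P=\{0\}$ and $P=S_X$. We choose them to move $k$ and $c$, respectively, by at most $\varepsilon/3$. The composition $h$ satisfies (1) and (2) for $x\in S_X$.

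Finally, put $h(x,k)=\|x\|\,h(x/\|x\|,k/\|x\|)$ for $x\ne0$, and $h(0,k)=k$. This is a positively homogeneous bijection that satisfies (1) and (2), and it is a homeomorphism over $X\setminus\{0\}$. We have $\|h(x,k)-k\|\le(\|\gamma\|+\varepsilon)\|x\|$, and $T$ is continuous. Hence $h$ and $h^{-1}$ are also continuous at the points over $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Choose $\gamma$ with $\|\gamma\|\le\kappa+\varepsilon/2$ by Theorem \ref{thm:old}, and apply Theorem \ref{thm:main} with $\varepsilon/2$.
\end{proof}

\begin{rem}\label{rem:sharp}
\leavevmode
\begin{enumerate}
\item Taking $k=0$ shows that the constant in Theorem \ref{thm:intro} cannot be smaller than $\kappa$ for any $T$. It need not be attained: let $C=Y=c_0$, and let $T$ be a functional that does not attain its norm.
\item The quotient map $\ell^\infty\to\ell^\infty/c_0$ has no right inverse that is uniformly continuous on the unit ball \cite{Kalton}. So $h$ cannot in general be uniformly continuous on bounded sets.
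\item Bounds for continuous seminorms, as in \cite[Theorem 3.7]{dJM}, carry over to $h$. If $p$ is such a seminorm on $Y$ and $p(\gamma(x))\le a\|x\|$ for all $x$, then Theorem \ref{thm:main} gives $p(h(x,k)-k)\le(a+\varepsilon\sup_{B_Y}p)\|x\|$. One $h$ serves for all such $p$.
\end{enumerate}
\end{rem}

\section{Applications}\label{sec:appl}

We first answer the question from the introduction. The description of all decompositions in a Banach lattice remains valid, up to a homeomorphism, whenever the positive cone is closed and generating. The case $p=0$ below is \cite[Corollary 4.2(1)]{dJM}.

\begin{cor}\label{cor:order}
Let $X$ be a real Banach space with a closed generating cone $X^+$, proper or not. Let $\varepsilon>0$, and put
\[
\kappa=\sup_{\|x\|\le1}\ \inf\{\|u\|+\|v\|:u,v\in X^+,\ x=u-v\}.
\]
Then there is a positively homogeneous homeomorphism $(h^+,h^-):X\times X^+\to X^+\times X^+$ such that, for all $x\in X$ and $p\in X^+$:
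\begin{enumerate}
\item $x=h^+(x,p)-h^-(x,p)$;
\item $\|h^+(x,p)-p\|+\|h^-(x,p)-p\|\le(\kappa+\varepsilon)\|x\|$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:intro} to $T(u,v)=u-v$ on $X^+\times X^+\subseteq X\oplus_1X$. Its kernel is $\{(p,p):p\in X^+\}$.
\end{proof}

A \emph{closed convex process} is a correspondence between Banach spaces whose graph is a closed cone.

\begin{cor}\label{cor:process}
Let $\Psi:X\twoheadrightarrow Y$ be a closed convex process with non-empty values, and let $\varepsilon>0$. Put $\|\Psi\|=\sup_{\|x\|\le1}\dist(0,\Psi(x))$. Then there is a positively homogeneous map $\varphi:X\times\Psi(0)\to Y$ such that $(x,k)\mapsto(x,\varphi(x,k))$ is a homeomorphism onto the graph of $\Psi$, and
\[
\|\varphi(x,k)-k\|\le(\|\Psi\|+\varepsilon)\|x\|\qquad(x\in X,\ k\in\Psi(0)).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:intro} to the projection onto $X$ of the graph of $\Psi$, viewed as a cone in $X\oplus_1Y$. For $X\ne\{0\}$, its constant is $\kappa=1+\|\Psi\|$.
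\end{proof}

This strengthens both Strong Klee--And\^o Theorems of \cite{M1}, of which the first is also \cite[Theorem 4.1(1)]{dJM}. Let $(C_i)_{i\in I}$ be closed cones in $X$. If each $x\in X$ is an absolutely convergent sum of elements $c_i\in C_i$, then the decompositions of $x$ are parametrized by those of $0$. If $\bigcap_i(\xi_i+C_i)$ is non-empty for every $\xi$ in a closed subspace of $\ell^\infty(I,X)$, then these intersections are parametrized by $\bigcap_iC_i$. In both cases the parametrization is a homeomorphism as in Corollary \ref{cor:process}.

We end with the function spaces that motivated \cite{dJM}.

\begin{cor}
Let $X$ and $h^\pm$ be as in Corollary \ref{cor:order}, and let $\Omega$ be a topological space. For each $f\in C_0(\Omega,X)$, the assignment
\[
p\mapsto\bigl(h^+(f(\cdot),p(\cdot)),\ h^-(f(\cdot),p(\cdot))\bigr)
\]
is a bijection from $C_0(\Omega,X^+)$ onto the set of all pairs $(u,v)$ in $C_0(\Omega,X^+)$ with $f=u-v$. The same holds for the spaces of continuous, of bounded continuous, and of compactly supported continuous functions.
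\end{cor}

\begin{proof}
For the space of all continuous functions this holds because $(h^+,h^-)$ is a homeomorphism. The pointwise estimate $\|u-p\|+\|v-p\|\le(\kappa+\varepsilon)\|f\|$ shows that $p$ belongs to the smaller space in question if and only if $u$ and $v$ do.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N.J. Kalton, \emph{Topics in Banach space theory}, Springer, New York, 2006.

\bibitem{Ando} T. And\^o, \emph{On fundamental properties of a Banach space with a cone}, Pacific J. Math. \textbf{12} (1962), 1163--1169.

\bibitem{BC} T. Banakh and R. Cauty, \emph{Topological classification of closed convex sets in Fr\'echet spaces}, Studia Math. \textbf{205} (2011), 1--11; arXiv:1006.3092.

\bibitem{BG} R.G. Bartle and L.M. Graves, \emph{Mappings between function spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 400--413.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

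\bibitem{Chapman} T.A. Chapman, \emph{Deficiency in infinite-dimensional manifolds}, General Topology and Appl. \textbf{1} (1971), 263--272.

\bibitem{DT} T. Dobrowolski and H. Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. \textbf{12} (1981), 229--235.

\bibitem{Edw} R.D. Edwards, \emph{Characterizing infinite dimensional manifolds topologically (after Henryk Toru\'nczyk)}, S\'eminaire Bourbaki 1978/79, Lecture Notes in Math., vol. 770, Springer, Berlin, 1980, 278--302.

\bibitem{Fed} V.V. Fedorchuk, \emph{Trivial bundles of spaces of probability measures}, Math. USSR-Sb. \textbf{57} (1987), 485--505.

\bibitem{dJM} M. de Jeu and M. Messerschmidt, \emph{A strong open mapping theorem for surjections from cones onto Banach spaces}, Adv. Math. \textbf{259} (2014), 43--66; arXiv:1302.2822.

\bibitem{Kalton} N.J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. \textbf{212} (2011), 53--69.

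\bibitem{Keller} O.-H. Keller, \emph{Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum}, Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{Klee53} V.L. Klee, Jr., \emph{Convex bodies and periodic homeomorphisms in Hilbert space}, Trans. Amer. Math. Soc. \textbf{74} (1953), 10--43.

\bibitem{Klee55} V.L. Klee, Jr., \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{M1} M. Messerschmidt, \emph{Strong Klee--And\^o Theorems through an Open Mapping Theorem for cone-valued multi-functions}, J. Funct. Anal. \textbf{275} (2018), 3325--3337; arXiv:1606.00249.

\bibitem{M2} M. Messerschmidt, \emph{A pointwise Lipschitz selection theorem}, Set-Valued Var. Anal. \textbf{27} (2019), 223--240; arXiv:1611.08435.

\bibitem{Sakai1} K. Sakai, \emph{Geometric aspects of general topology}, Springer, Tokyo, 2013.

\bibitem{Sakai2} K. Sakai, \emph{Topology of infinite-dimensional manifolds}, Springer, Singapore, 2020.

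\bibitem{Tor74} H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. \textbf{86} (1974), 53--67.

\bibitem{Tor81} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. \textbf{111} (1981), 247--262; correction, ibid. \textbf{125} (1985), 89--93.

\bibitem{TW} H. Toru\'nczyk and J. West, \emph{Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 406.

\end{thebibliography}
\end{document}
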